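# Sgoldstino diboson signals and the lifetime of the vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the diboson signal of a sgoldstino whose couplings come from chiral messengers with arbitrary complex mass and Yukawa matrices. Requiring a long-lived supersymmetry (SUSY) breaking vacuum gives two results. The first limits the leading-order gaugino masses and sgoldstino couplings without reference to any Yukawa coupling, and makes the Komargodski–Shih theorem quantitative. The second holds to all orders in SUSY breaking and limits the cubic coupling of the sgoldstino to every messenger scalar. In explicit limits the two inequalities are optimal within factors of 1.7 and 1.4. They exclude the sgoldstino explanation of the 2 TeV ATLAS excess for messengers compatible with perturbative unification. They also rule out the near-critical examples proposed as a way to obtain large sgoldstino signals, whose vacua have a bounce action below 4.

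## I. Introduction

In 2015 ATLAS reported an excess of diboson events near 2 TeV [1]. Petersson and Torre showed that it could be due to a sgoldstino, the scalar partner of the goldstino [2]. Their couplings are the ratios $m_i/f$ of the gaugino masses to the SUSY breaking order parameter, restricted by $m_i<\sqrt f$. The excess is absent from the Run II data [3]. The question behind the proposal remains for any future search: how large can a sgoldstino diboson signal be?

The most complete answers came from studies of the 750 GeV diphoton excess. Bardhan et al. found that gauge mediation would need a very large number of messengers [4]. Baratella et al. found a way around this in a near-critical regime, where a messenger scalar is light and has a large cubic coupling to the sgoldstino [5]. They took the vacuum to be metastable and limited this coupling by the onset of strong dynamics.

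Vacuum decay is a natural further constraint. Komargodski and Shih proved that leading-order gaugino masses require a tachyon somewhere along the sgoldstino direction [6]. Abel, Jaeckel and Khoze bounded the distance to that point and estimated the decay rate from it, up to an unspecified constant [7]. Their estimate leaves out the motion of the messenger fields. The rate has been computed numerically for minimal messengers [8], and for a generic non-SUSY scalar with a large diphoton width [9]. To our knowledge no bound has been proved for general messenger matrices.

Here we prove two such bounds. Section II defines the model. Section III derives the bounds and applies them to the 2 TeV signal. Section IV treats the near-critical regime and shows that the bounds are close to optimal. We conclude in Section V.

## II. The messenger model

We take the general renormalizable coupling of the goldstino superfield $X$ to vector-like messengers [10],

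$$W=fX+\widetilde\Phi^TM(X)\Phi,\qquad M(X)=M+X\lambda .\tag{1}$$

There is one such block for each Standard Model representation, with $n$ pairs and arbitrary complex $n\times n$ matrices $M$ and $\lambda$. We take $f>0$ and $M$ invertible, and place the vacuum at $X=\Phi=\widetilde\Phi=0$. The messenger index of the gauge group $i$ is $N_i=\sum 2nT_i$, where $T_i$ is the Dynkin index. Perturbative unification requires $N_i\lesssim5$. We write $y$ for the largest singular value among the matrices $\lambda$.

The sgoldstino $X=(\phi+ia)/\sqrt2$ is stabilized by a potential $U(X)$ whose origin we leave open. As in [2], $\phi$ and $a$ have a common mass $m_\phi$. We assume

$$U(0)=0,\qquad U(X)\le m_\phi^2|X|^2 .\tag{2}$$

Set $\Phi=u\otimes e$ and $\widetilde\Phi=v^*\otimes e^*$ in one block, with $u,v\in\mathbb C^n$ and $e$ a unit weight vector of the representation. The potential is

$$V=U+|f+v^\dagger\lambda u|^2+|M(X)u|^2+|M(X)^\dagger v|^2+\frac\gamma2\left(|u|^2-|v|^2\right)^2 .\tag{3}$$

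The last term is the gauge $D$-term. For a $(\mathbf3,\mathbf2)_Y$ one has $\gamma=g_3^2/3+g_2^2/4+g'^2Y^2$. In numerical statements we take $\gamma\le0.55$, which covers the $(\mathbf3,\mathbf2)_{5/6}$ and all components of the $\mathbf5$ and $\mathbf{10}$ of $SU(5)$.

The vacuum has no messenger tachyon only if $\chi\equiv f\|M^{-1}\lambda M^{-1}\|\le1$, where $\|\cdot\|$ is the operator norm. In a basis with $M=\mathrm{diag}(M_j)$ and $M_j>0$, it follows that

$$|\lambda_{jj}|\le\frac{\chi M_j^2}{f},\qquad\frac{|\lambda_{jj}|}{M_j}\le\sqrt{\frac yf}.\tag{4}$$

We write the on-shell couplings to each gauge group as $\sum_{S=\phi,a}S\,(c_SF^2+\tilde c_SF\widetilde F)/(2\sqrt2)$ and define $C_i^2=\sum_S(|c_S|^2+|\tilde c_S|^2)$. Neglecting $m_W$,

$$\sum_S\Gamma(S\to WW)=\frac{C_2^2m_\phi^3}{16\pi},\qquad\sum_S\Gamma(S\to gg)=\frac{C_3^2m_\phi^3}{4\pi}.\tag{5}$$

For $\chi\ll1$ and heavy messengers one recovers the Lagrangian of [2], with $C_i=\sqrt2\,|m_i|/f$ and [10]

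$$m_i=\frac{\alpha_i}{4\pi}\,f\sum_{\rm blocks}2T_i\,\mathrm{Tr}\,M^{-1}\lambda .\tag{6}$$

Outside this limit we use the standard one-loop amplitudes [11]. Let $A_k=|\nabla_Xm_k^2|$ be the cubic coupling of the complex scalar eigenstate of mass $m_k$, with the gradient taken in $(\mathrm{Re}X,\mathrm{Im}X)$. Each eigenstate contributes a vector to $(c_\phi,c_a,\tilde c_\phi,\tilde c_a)$. Adding the lengths of these vectors gives

$$C_i\le\frac{\alpha_i}{4\pi}\sum_{\rm blocks}T_i\left[\sum_{k=1}^{2n}\frac{A_kF_0}{6m_k^2}+2\sum_{j=1}^n\frac{|\lambda_{jj}|}{M_j}\sqrt{F_S^2+F_P^2}\right].\tag{7}$$

For a state of mass $m\ge m_\phi/2$, with $\tau=m_\phi^2/4m^2$ and $q=\arcsin^2\sqrt\tau$, the loop functions are

$$F_0=\frac{3(q-\tau)}{\tau^2},\qquad F_S=\frac{\tau+(\tau-1)q}{\tau^2},\qquad F_P=\frac q\tau .$$

They increase with $\tau$ and reach $3(\pi^2/4-1)$, $1$ and $\pi^2/4$ at threshold.

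The vacuum decays at a rate proportional to $e^{-B}$. For a Euclidean configuration approaching the vacuum at infinity, let $\mathcal T=\int d^4x\sum|\partial\varphi|^2$, summed over the complex scalars, and $\mathcal V=\int d^4x\,(V-f^2)$. The least bounce action is the infimum of $\mathcal T^2/4|\mathcal V|$ over configurations with $\mathcal V<0$ [12]. Hence every configuration obeys

$$\mathcal T^2+4B\,\mathcal V\ge0 .\tag{8}$$

Trial configurations are a standard way to bound $B$ from above [13]. A vacuum as old as the universe needs $B\gtrsim400$ [8,9], and we impose $B\ge400$.

## III. Bounding the diboson signal

We begin with the combination that appears in eq. (6).

**Bound 1.** *For any block with $\mathrm{Tr}\,M^{-1}\lambda\ne0$, define*

$$\ell=\frac{n}{|\mathrm{Tr}\,M^{-1}\lambda|},\qquad L=k\ell,\qquad k=1+\frac{4\sqrt2}{3\pi}+\frac{\sqrt2}{3}\chi<2.072 .$$

*Then*

$$f^2\le3m_\phi^2L^2+\frac{81}{128}\left(\frac{16\pi^2}{B}+\gamma\right)L^4 .\tag{9}$$

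A zero of $\det M(X)$ lies within the distance $\ell$ [7]. This is not enough for a proof, because the tachyon there may be so weakly coupled that lowering the energy takes a long excursion in messenger space. We therefore look for a different point, at which the descent is both short and deep. Set $\mu=2\sqrt2f/(3L)$.

*Step 1: a regulated determinant.* The polynomial $P(X)=\det[\mu^2+M^\dagger M(X)]$ has degree at most $n$, and

$$\frac{P'(0)}{P(0)}=\mathrm{Tr}\,M^{-1}\lambda-\sum_j\frac{\mu^2\lambda_{jj}}{M_j(\mu^2+M_j^2)} .$$

By eq. (4), each term of the sum has modulus at most $\chi\mu/2f$. The left side is minus the sum of the inverse roots of $P$. Some root $X_1$, of modulus $x_1$, therefore satisfies $1/x_1\ge1/\ell-\chi\mu/2f$, that is

$$\frac L{x_1}\ge1+\frac{4\sqrt2}{3\pi}.\tag{10}$$

*Step 2: a point with a strong tachyon.* Move along the segment $X=xX_1/x_1$ and write $\mathsf M=M(X)$. Consider the subspace $E(x)=\{(\mu u,\mathsf Mu)\}$ of $\mathbb C^{2n}$. Orthonormal bases of $E(x)$ and of its complement are the columns of

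$$\begin{pmatrix}\mu\\ \mathsf M\end{pmatrix}(\mu^2+\mathsf M^\dagger\mathsf M)^{-1/2},\qquad\begin{pmatrix}-\mathsf M^\dagger\\ \mu\end{pmatrix}(\mu^2+\mathsf M\mathsf M^\dagger)^{-1/2}.$$

Let $\Pi(x)$ be the orthogonal projector on $E(x)$. In these bases $\Pi'$ is off-diagonal, and up to a phase its block is $\mu K$, where

$$K=(\mu^2+\mathsf M\mathsf M^\dagger)^{-1/2}\,\lambda\,(\mu^2+\mathsf M^\dagger\mathsf M)^{-1/2}.$$

Thus $\|\Pi'\|=\mu\nu$, with $\nu(x)=\|K\|$.

The condition $P(X_1)=0$ says that $E(x_1)$ contains a unit vector orthogonal to $E(0)$. Transport this vector back to $x=0$ with $\psi'=[\Pi',\Pi]\psi$. It stays a unit vector in $E(x)$, moves with speed at most $\mu\nu$, and ends orthogonal to its starting value. Therefore

$$\mu\int_0^{x_1}\nu\,dx\ge\frac\pi2 .\tag{11}$$

Suppose that $f\nu<(1-x/L)^{-2}$ on all of $(0,x_1]$. The left side of eq. (11) would then be smaller than $(2\sqrt2/3)/(L/x_1-1)$, which is at most $\pi/2$ by eq. (10). This is a contradiction. So at some $x_*\in(0,x_1]$,

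$$\eta\equiv\frac1{f\nu(x_*)}\le\left(1-\frac{x_*}L\right)^2<1 .\tag{12}$$

*Step 3: the descent.* At this point choose unit singular vectors with $\hat v^\dagger K\hat u=-\nu$, and set

$$u=t\,(\mu^2+\mathsf M^\dagger\mathsf M)^{-1/2}\hat u,\qquad v=t\,(\mu^2+\mathsf M\mathsf M^\dagger)^{-1/2}\hat v .$$

Then $v^\dagger\lambda u=-\nu t^2$, and

$$\mu^2|u|^2+|\mathsf Mu|^2=\mu^2|v|^2+|\mathsf M^\dagger v|^2=t^2 .$$

It follows that $h^2\equiv|u|^2+|v|^2=2\theta t^2/\mu^2$ for some $\theta\in(0,1]$, and that $\big||u|^2-|v|^2\big|\le t^2/\mu^2$. In terms of $\xi=\nu t^2/f$ we have $t^2/\mu^2=\frac98\eta L^2\xi$. Equation (3) becomes

$$V-f^2-U=f^2\left[(1+d)\xi^2-2\omega\xi\right],\qquad\omega=1-(1-\theta)\eta,\qquad0\le d\le\frac{81}{128}\frac{\gamma L^4}{f^2}.$$

Equivalently,

$$V-f^2=U-\Delta(1-\zeta^2),\qquad\zeta=1-\frac{h^2}{h_0^2},\tag{13}$$

with $\Delta=\omega^2f^2/(1+d)$ and $h_0^2\le\frac94\theta\eta\omega L^2$.

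Since $\theta\le\omega\le1$, we have

$$\omega-\sqrt{\theta\eta\omega}=\frac{1-\eta}{1+\sqrt{\theta\eta/\omega}}\ge1-\sqrt\eta\ge\frac{x_*}L ,$$

where the last step uses eq. (12). Hence

$$w\equiv x_*+\tfrac23h_0\le\omega L .\tag{14}$$

*Step 4: the bubble.* Consider the path that first takes $X$ from $0$ to $x_*X_1/x_1$ at vanishing messenger fields, and then increases $h$ from $0$ to $h_0$. Equation (13) holds on both legs if we set $\zeta=1$ on the first. Let $s$ be the arc length and $z=\int\zeta\,ds$, so that $z$ runs from $0$ to $w$. Label the points of the path by $\rho\ge1$ through $z=w/\rho^3$, and let $\rho_*$ label the corner.

We place the point $\rho$ at the Euclidean radius $r$ defined by $r=\rho$ on the first leg and $dr=d\rho/\zeta^2$ on the second. Then $r\le\rho$. Since $\zeta^2$ vanishes linearly as $\rho\to1$, the radius reaches zero before the path ends, and we discard the remainder. By construction,

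$$(ds/dr)^2dr=(dz/d\rho)^2d\rho,\qquad\zeta^2dr=d\rho,\qquad|X|\le w\min(1,r^{-3}).$$

Using $r\le\rho$ and eq. (2), we obtain

$$\mathcal T\le2\pi^2\int_1^\infty\rho^3\left(\frac{dz}{d\rho}\right)^2d\rho=\frac{9\pi^2}2w^2 ,$$

$$\mathcal V\le\frac{3\pi^2}2m_\phi^2w^2-\frac{\pi^2}2\Delta\rho_*^4+2\pi^2\Delta\int_1^{\rho_*}\rho^3d\rho=-\frac{\pi^2}2\left(\Delta-3m_\phi^2w^2\right).$$

Equation (8) now gives $\Delta\le3m_\phi^2w^2+81\pi^2w^4/(8B)$. Insert eq. (14), divide by $\omega^2$, and use $\omega\le1$ and $1/(1+d)\ge1-d$. The result is eq. (9). ∎

If $M$ and $\lambda$ are symmetric, so is $K$. One can then choose $v=u^*$ and drop $\gamma$. For $m_\phi=\gamma=0$ and a stable vacuum ($B=\infty$), eq. (9) forces $\mathrm{Tr}\,M^{-1}\lambda=0$, which is the conclusion of [6].

Let $\beta$ be the coefficient of $L^4$ in eq. (9). Solving the quadratic inequality for $f/L^2$ gives $f^2/\ell^2\le k^2(\sqrt\beta\,f+3m_\phi^2)$. For $B\ge400$ and $\gamma\le0.55$ we have $\beta<0.6$, and eq. (6) yields

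$$\boxed{\;|m_i|\le\frac{\alpha_iN_i}{4\pi}\sqrt{3.4\,f+13\,m_\phi^2}\;}\tag{15}$$

for all messenger masses and Yukawa matrices. In these models eq. (15) replaces the condition $m_i<\sqrt f$.

When $\chi$ is close to one, the couplings are no longer given by eq. (6), and we need to control the $A_k$.

**Bound 2.** *Every messenger scalar obeys, to all orders in $f$,*

$$A_k\le\kappa\sqrt{m_\phi^2+2m_k^2},\qquad\kappa=\frac98\left[2y^2+\max(y^2,2\gamma)+\frac{36\pi^2}B\right]^{1/2}.\tag{16}$$

*For an eigenvector with $|u|=|v|$ one may set $\gamma=0$.*

*Proof.* Let $(u,v)$ be the unit eigenvector and give it the amplitude $h$. Move $X$ a distance $x$ in the direction in which $m_k^2$ decreases fastest. With $\delta=|u|^2-|v|^2$ we have

$$|\lambda u|^2+|\lambda^\dagger v|^2\le y^2,\qquad|v^\dagger\lambda u|^2+\frac\gamma2\delta^2\le\frac{y^2}4(1-\delta^2)+\frac\gamma2\delta^2 .$$

Equation (3) therefore gives

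$$V-f^2\le m_\phi^2x^2+m_k^2h^2-A_kxh^2+y^2x^2h^2+\tfrac14\max(y^2,2\gamma)\,h^4 .$$

Take $x=p\,e^{-r^2/R^2}$ and $h=\sqrt2\,x$. Then $\mathcal T=3\pi^2p^2R^2$ and $\int d^4x\,e^{-jr^2/R^2}=\pi^2R^4/j^2$. Equation (8) becomes

$$\frac{m_\phi^2+2m_k^2}4-\frac{2A_k}9\,p+\frac1{16}\left(\frac{8\kappa}9\right)^2p^2\ge0$$

for every $p>0$. The discriminant cannot be positive, which is eq. (16). ∎

Suppose that all messengers have mass at least $m_0\ge m_\phi/2$, so that the sgoldstino cannot decay into them. Equations (4), (7) and (16) give

$$\boxed{\;C_i\le\frac{\alpha_iN_i}{4\pi}\left[\frac{\kappa F_0(\tau_0)\sqrt{m_\phi^2+2m_0^2}}{6m_0^2}+2.67\sqrt{\frac yf}\right]\;}\tag{17}$$

with $\tau_0=m_\phi^2/4m_0^2$. The first term is largest at threshold, where it is below $3.6\,\kappa/m_\phi$.

We now turn to the 2 TeV signal. At leading order and for narrow states,

$$\sigma\times\mathrm{BR}_{WW}=\frac{\pi^2}8\,\mathcal L\sum_S\frac{\Gamma(S\to WW)}{m_\phi}\,\mathrm{BR}(S\to gg)\le108\ \mathrm{fb}\times(C_2\cdot\mathrm{TeV})^2 .\tag{18}$$

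Here $\mathcal L=1.1$ pb is the gluon luminosity at 8 TeV, the larger of the two values quoted in [14]. The fit of [2] needs at least 2.3 fb, hence $C_2\ge0.146\ \mathrm{TeV}^{-1}$. We use $\alpha_2=0.032$ and $\alpha_3=0.082$, and we adopt the conditions $m_3,\sqrt f\ge1.5$ TeV of [2].

Where the Lagrangian of [2] applies, the signal needs $|m_2|/f\ge0.103\ \mathrm{TeV}^{-1}$. With $f$ in TeV², eq. (15) requires

$$N_2\ge\frac{40.4\,f}{\sqrt{3.4f+52}},\qquad N_3\ge\frac{229}{\sqrt{3.4f+52}} .$$

The first expression increases with $f$ and the second decreases. They cross near $f=5.7$, so $\max(N_2,N_3)\ge27$ whatever the Yukawa matrices. Conversely, for $N_2,N_3\le5$ the gluino mass forces $\sqrt f>24$ TeV. Then $\sigma\times\mathrm{BR}_{WW}<2.1\times10^{-4}$ fb, four orders of magnitude below the required rate.

For arbitrary mass splittings we use eq. (17). Taking $y\le1$ gives $\kappa<2.25$ and the limits in Table I. The first row allows every messenger to sit at threshold and sets $\mathrm{BR}(S\to gg)=1$. Even then, $N_2\le5$ gives at most about a quarter of the required rate.

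| Lightest messenger | $\sqrt f$ | $N_2$ needed for 2.3 fb | Largest rate for $N_2\le5$ |
|---|---|---|---|
| $\ge1$ TeV | $\ge1.5$ TeV | $\ge10$ | 0.60 fb |
| $\ge1.5$ TeV | $\ge1.5$ TeV | $\ge24$ | 0.11 fb |
| $\ge1.5$ TeV | $\ge50$ TeV | $\ge82$ | 0.009 fb |

**Table I.** Limits from eqs. (17) and (18) on a 2 TeV sgoldstino at 8 TeV, for arbitrary messenger matrices with $y\le1$.

## IV. Other analyses

The $Z\gamma$ channel was singled out in [2] as the best test of the signal. Its amplitude is proportional to $(m_2-m_1)\sin\theta_W\cos\theta_W/f$. Since $\alpha_1<\alpha_2$, eq. (15) with all $N_i\le5$ puts its rate below the same $2.1\times10^{-4}$ fb.

In the near-critical models of [5], the light scalar has mass $m_l$, satisfies $|u|=|v|$, and has $A=2g_{\rm eff}m_l$. Bound 2 reads

$$g_{\rm eff}\le\frac9{16}\left[\left(2+\frac{m_\phi^2}{m_l^2}\right)\left(3y^2+\frac{36\pi^2}B\right)\right]^{1/2}.\tag{19}$$

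The two examples of [5] have $m_\phi=750$ GeV, $m_l\ge1$ TeV and $y\le0.4$. A long-lived vacuum then needs $g_{\rm eff}<1.06$, in place of the limit $4\pi$ used there.

Their eq. (3.19) requires $g_{\rm eff}\simeq4\pi(8.0/\bar N_\gamma)(m_l/\mathrm{TeV})$ for an 8 fb signal, with $\bar N_\gamma=8$ or $34/3$. This exceeds 8.8 in both cases. The rate scales as $g_{\rm eff}^2$, so longevity lowers it by a factor of about 70 or more. At the values they require, eq. (19) gives $B<4$. The semiclassical expansion fails at so small an action, but the limit $B=400$ is already crossed at $g_{\rm eff}\simeq1$, well before strong coupling.

Neither bound can be improved by much. For Bound 1, take $M(X)=y(X-\ell)\mathbb 1$ and $U=0$. Then $V\ge0$ everywhere, and $V\ge f^2$ unless $|X|>b\equiv(1-\sqrt\chi)\ell$. Let $\pi^2R^4/2$ be the volume of the region where $|X|>b$, so that $|\mathcal V|\le\pi^2R^4f^2/2$. A ball has the least capacity for a given volume, which gives $\mathcal T\ge4\pi^2b^2R^2$. Therefore

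$$B\ge8\pi^2(1-\sqrt\chi)^4\,\frac{\ell^4}{f^2},$$

the familiar form for tunneling along a flat direction [8,15]. For $\chi\to0$ and symmetric matrices, the limit that eq. (9) places on $1/\ell$ is within a factor $(81/64)^{1/4}k<1.7$ of a value that this model attains.

For Bound 2, take the same superpotential with $U=m^2|X|^2$ and lightest scalar mass $m$. Let $\varrho$ be the norm of the vector of all scalar fields. Then

$$V-f^2\ge m^2\varrho^2-\frac{2A}{3\sqrt3}\varrho^3\ge-\frac{A^2}{27m^2}\varrho^4 .$$

The sharp Sobolev inequality $\mathcal T^2\ge(32\pi^2/3)\int\varrho^4$ [16] gives $B\ge72\pi^2m^2/A^2$. For $y\to0$ at fixed $A$ and $m$, eq. (16) is thus within a factor 1.4 of an attainable coupling. The sum in eq. (17) loses a further factor of two in this model, because only one scalar of each pair is light.

## V. Conclusions

We have shown that the lifetime of the vacuum limits the sgoldstino couplings to gauge bosons for every messenger sector of the form (1). Equation (9) turns the estimate of [7] into an inequality with explicit constants, including the sgoldstino mass, the $D$-terms and the motion of the messengers. Equation (16) covers the near-critical regime, which escapes the arguments of [4], and removes the examples of [5]. The 2 TeV signal of [2] needs a messenger index of at least 27 where its Lagrangian applies. For arbitrary splittings, with $y\le1$ and no open messenger decays, it needs an index of at least 10.

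These results rest on one-loop amplitudes, the classical bounce action and assumption (2). A sgoldstino potential that rises much faster than quadratically would weaken them, and strongly coupled SUSY breaking sectors are not covered. For a known small Yukawa coupling, the tachyon condition $f/\ell\le\sqrt{\chi yf}$ is stronger than Bound 1. What Bound 1 adds is a limit on the classical action that no choice of messenger matrices can evade.
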